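# A short proof that 231 is equally frequent in 123-avoiding and 132-avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homberger proved that the pattern 231 occurs the same total number of times in the 123-avoiding and in the 132-avoiding permutations of length $n$. We give a short, self-contained proof that also yields the common value. Both totals are written as sums over single entries of 132-avoiding permutations, and both sums are read off from one linear equation. The theorems of Cheng–Eu–Fu and of Bóna on which the earlier proof depends become corollaries.

## 1. The theorem and previous work

Let $\mathrm{Av}_n(\tau)$ be the set of permutations of $\{1,\dots,n\}$ that avoid $\tau$, and let $\nu_\sigma(\pi)$ be the number of occurrences of the pattern $\sigma$ in $\pi$. Put

$$
T_n(\sigma;\tau)=\sum_{\pi\in \mathrm{Av}_n(\tau)}\nu_\sigma(\pi),
\qquad
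C=C(z)=\frac{1-\sqrt{1-4z}}{2z},
\qquad
B=\frac1{\sqrt{1-4z}}.
$$

**Theorem** (Homberger [6, 7]; the count in $\mathrm{Av}_n(132)$ is due to Bóna [2]). *For every $n\ge 0$,*

$$
T_n(231;123)=T_n(231;132)=(n+4)\,2^{2n-3}-\frac{3n+2}{4}\binom{2n}{n}.
$$

*The generating function of these numbers is*

$$
z^3C^3B^4=z^3+11z^4+81z^5+500z^6+2794z^7+\cdots .
$$

This is the first main result of Homberger's dissertation [7, Chapter 2]. Its later chapters concern independent problems and are not treated here. The generating function displayed in [7] is misprinted, having constant term $-2$. The table there, and the explicit formula for the numbers called $b_n$, agree with the statement above.

**The known proof.** The argument in [6, 7] has five parts.

1. It quotes the formula of Cheng, Eu and Fu [4] for $T_n(12;123)$.
2. It maps the skew-indecomposable 123-avoiders to Dyck paths and counts their 213 patterns by enumerating peaks by height.
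3. It passes from indecomposable to arbitrary 123-avoiders.
4. It obtains $T_n(231;123)$ from a linear relation with the totals for 12 and 213.
5. It compares the result with Bóna's formula [2] for $T_n(231;132)$, whose derivation in turn uses a count from [1].

Burstein and Elizalde [3] later gave a streamlined derivation of Bóna's formula. Janson [8] found limit laws for pattern counts in the class $\mathrm{Av}(321)$, and Qiu and Remmel [12] found recurrences for their distributions in both of our classes. The simplest earlier proof of the theorem known to me is Homberger's, with [3] used for the last part.

**What is new.** The contribution is the proof. We move the count for 123-avoiders into the class of 132-avoiders *before* enumerating anything. The two totals then become second derivatives of the same series. No Dyck paths, indecomposable permutations or previously computed pattern totals are needed, and no result is quoted without proof.

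**Credit for the tools.** The lemma below is the bijection of Simion and Schmidt [13]. Splitting a 132-avoider at its maximum is classical. The identities (1) are folklore; see Even-Zohar and Leng [5] for a general theory of such formulas. Quadrant statistics in the two classes were studied in [9, 11], and their behaviour at left-to-right minima is recorded in [11, 12]. Miner and Pak [10] counted avoiders with a prescribed entry, a problem closely related to (4). Homberger's peak series is, up to a monomial factor, a specialization of (4).

## 2. Proof of the theorem

Draw a permutation $\pi$ of length $n$ as the set of points $(i,\pi_i)$. For an entry $e$, let $\mathrm{sw},\mathrm{se},\mathrm{ne},\mathrm{nw}$ be the numbers of entries to its southwest, southeast, northeast and northwest. These four numbers add up to $n-1$. The entry is a *left-to-right minimum* if $\mathrm{sw}=0$.

**Lemma** (Simion–Schmidt). *There is a bijection $\mathrm{Av}_n(123)\to\mathrm{Av}_n(132)$ that preserves the positions and values of the left-to-right minima.*

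*Proof.* Write a permutation from left to right. Suppose that $i$ entries have been written and that $m$ is the least of them, with $m=n+1$ if $i=0$. Call the unused values above $m$ *high*. There are $n+1-m-i$ of them.

If the next entry is below $m$, it cannot be the middle entry of a 123 or a 132. If it is high, it will be the middle entry of a 123 exactly when a larger high value remains, and of a 132 exactly when a smaller high value remains.

So the members of either class are produced, each once, by sequences of $n$ moves of two kinds:

- write any value below $m$;
- if $n+1-m-i>0$, write the forced high value, which is the largest one for $\mathrm{Av}_n(123)$ and the smallest one for $\mathrm{Av}_n(132)$.

The available moves, and their effect on $(i,m)$, are the same for both classes. Match the permutations that have the same sequence of moves. ∎

### Step 1. Both totals are sums over entries of 132-avoiders

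Choose an entry, and then two more entries in the indicated quadrants. This shows that, in any permutation,

$$
\sum_e \mathrm{sw}\cdot\mathrm{se}=\nu_{132}+\nu_{231},\qquad
\sum_e \mathrm{se}\cdot\mathrm{ne}=\nu_{213}+\nu_{231},\qquad
\sum_e \binom{\mathrm{ne}}2=\nu_{123}+\nu_{132}.
\tag{1}
$$

The first identity gives

$$
T_n(231;132)=\sum_{\pi\in\mathrm{Av}_n(132)}\ \sum_e \mathrm{sw}\cdot\mathrm{se}.
\tag{2}
$$

Rotation by $180^\circ$ preserves $\mathrm{Av}_n(123)$ and exchanges the patterns 213 and 132, so $T_n(213;123)=T_n(132;123)$. Subtract the third identity in (1) from the second and sum over $\mathrm{Av}_n(123)$. It follows that $T_n(231;123)$ is the sum of $\mathrm{se}\cdot\mathrm{ne}-\binom{\mathrm{ne}}2$ over all entries of all these permutations.

Only entries with $\mathrm{ne}>0$ contribute, and in a 123-avoider such entries are left-to-right minima. At a left-to-right minimum $(i,\pi_i)$ of any permutation,

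$$
\mathrm{se}=\pi_i-1,\qquad \mathrm{ne}=n+1-i-\pi_i .
$$

The bijection of the lemma preserves these numbers. Hence

$$
T_n(231;123)=\sum_{\pi\in\mathrm{Av}_n(132)}\ \sum_{e:\ \mathrm{sw}=0}
\left(\mathrm{se}\cdot\mathrm{ne}-\binom{\mathrm{ne}}2\right).
\tag{3}
$$

### Step 2. One linear equation

The nonempty 132-avoiders are exactly the permutations $\alpha\,n\,\beta$ in which $n$ is the maximum, $\alpha$ and $\beta$ are possibly empty 132-avoiding sequences, and every entry of $\alpha$ exceeds every entry of $\beta$. Their counting series, with the empty permutation included, therefore satisfies $C=1+zC^2$ and is the series $C$ above.

Define the formal power series

$$
Q=\sum_{n\ge1}\ \sum_{\pi\in\mathrm{Av}_n(132)}\ \sum_e
w^{\mathrm{sw}}x^{\mathrm{se}}y^{\mathrm{ne}}z^{\mathrm{nw}} .
$$

There are three possible locations for $e$ in $\alpha\,n\,\beta$.

- If $e$ is the maximum, then $\alpha$ lies to its southwest and $\beta$ to its southeast.
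- If $e$ is in $\alpha$, then $n$ lies to its northeast and $\beta$ to its southeast.
- If $e$ is in $\beta$, then $\alpha$ and $n$ lie to its northwest.

Thus $Q=C(w)C(x)+yC(x)\,Q+zC(z)\,Q$, that is,

$$
Q=C(w)\,R,\qquad R=\frac{C(x)}{1-yC(x)-zC(z)}.
\tag{4}
$$

Since $C(0)=1$, the series $R$ is the part of $Q$ that comes from entries with $\mathrm{sw}=0$.

### Step 3. Differentiate

Subscripts denote partial derivatives. From (4),

$$
R_y=R^2,\qquad R_x=\frac{C'(x)\,\bigl(1-zC(z)\bigr)}{\bigl(1-yC(x)-zC(z)\bigr)^2}.
$$

In particular, $R_{xy}=2RR_x$ and $\tfrac12R_{yy}=R^3$.

From now on, set $w=x=y=z$ after differentiating. We have $1-2zC=1/B$, and the equation $C=1+zC^2$ gives

$$
1-zC=1/C,\qquad C'=C^2B,\qquad C/B=2-C.
$$

Therefore $R=CB$ and $R_x=CB^3$.

An entry of a permutation of length $n$ contributes to $Q$ a monomial of degree $n-1$, and two derivatives lower the degree to $n-3$. So (2) and (3) become

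$$
\begin{aligned}
\sum_n T_n(231;132)z^n&=z^3Q_{wx}=z^3C'R_x=z^3C^3B^4,\\[4pt]
\sum_n T_n(231;123)z^n&=z^3\bigl(R_{xy}-\tfrac12R_{yy}\bigr)=z^3\bigl(2RR_x-R^3\bigr)\\
&=z^3C^2B^4\,(2-C/B)=z^3C^3B^4 .
\end{aligned}
$$

This proves the equality of the two totals and gives their generating function.

For the closed form, note that $zCB=(B-1)/2$, so that $z^3C^3B^4=\tfrac18(B^4-3B^3+3B^2-B)$. By the binomial theorem, the coefficients of $z^n$ in $B,B^2,B^3,B^4$ are, respectively,

$$
\binom{2n}n,\qquad 4^n,\qquad (2n+1)\binom{2n}n,\qquad (n+1)4^n .
\tag{5}
$$

The common total is therefore $\tfrac18\bigl((n+4)4^n-(6n+4)\binom{2n}n\bigr)$, as claimed. ∎

## 3. The ingredients of the earlier proof as corollaries

Nothing in this section is needed for the theorem. It shows that (4) also gives the results used in the earlier proof, together with Homberger's totals for the other patterns of length three.

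**Corollary.** *For $n\ge1$ the following hold.*

(a) (Cheng–Eu–Fu [4])

$$
T_n(12;123)=4^{n-1}-\frac12\binom{2n}n .
$$

(b) (Homberger [6, 7]) *We have $T_n(312;123)=T_n(231;123)$, and*

$$
\begin{aligned}
T_n(132;123)=T_n(213;123)&=\frac{n+2}4\binom{2n}n-3\cdot2^{2n-3},\\
T_n(321;123)&=\left(\frac1{n+1}\binom n3+n\right)\binom{2n}n-(n+1)4^{n-1}.
\end{aligned}
$$

(c) (Bóna [2])

$$
T_n(213;132)=T_n(231;132)=T_n(312;132).
$$

*Proof.* In a 123-avoider, $\nu_{12}=\sum_e\mathrm{ne}$ and $\nu_{132}=\sum_e\binom{\mathrm{ne}}2$, and only left-to-right minima contribute to these sums. Transferring them by the lemma, as in Step 1, gives

$$
\begin{aligned}
\sum_nT_n(12;123)z^n&=z^2R_y=(zCB)^2=\tfrac14(B-1)^2,\\
\sum_nT_n(132;123)z^n&=\tfrac12z^3R_{yy}=(zCB)^3=\tfrac18(B-1)^3 .
\end{aligned}
$$

Now (5) yields (a) and the formula for 132 in (b). The equality of the totals for 132 and 213 was noted in Step 1.

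Taking inverses preserves both classes and exchanges 231 with 312. This proves the assertions about 312 in (b) and (c).

By the lemma and Step 2, $|\mathrm{Av}_n(123)|=[z^n]C=\frac1{n+1}\binom{2n}n$. Each of these permutations has $\binom n3$ triples of entries. Subtracting the totals for 132, 213, 231 and 312 leaves the stated total for 321.

Finally, the second identity in (1) gives

$$
\sum_n\bigl(T_n(213;132)+T_n(231;132)\bigr)z^n=z^3Q_{xy}=2z^3CRR_x=2z^3C^3B^4 .
$$

By the theorem, 231 accounts for exactly half of this sum, which completes (c). ∎
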